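\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,textcomp}
\usepackage[margin=2.3cm]{geometry}
\usepackage[matrix,arrow]{xy}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\U}{\underline}

\title[Mutations and Hodge numbers of Fano threefolds]{Mutations and Katzarkov--Kontsevich--Pantev Conjecture\\ for Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov and Przyjalkowski that recovers the Hodge numbers of a smooth Fano threefold from its Landau--Ginzburg model.
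\end{abstract}

\maketitle

\section*{Introduction}

Mirror symmetry attaches to a smooth Fano variety $X$ a Landau--Ginzburg model, that is, an open manifold $Y$ with a function $\mathsf w$. Katzarkov, Kontsevich, and Pantev \cite{KKP} introduced numbers $f^{p,q}(Y,\mathsf w)$ for tamely compactified models and made the following prediction.

\begin{conjecture*}[Katzarkov--Kontsevich--Pantev]
One has $h^{p,q}(X)=f^{q,\dim X-p}(Y,\mathsf w)$.
\end{conjecture*}

Let $X$ be a threefold. Its model is built from a Laurent polynomial $\mathsf p$, called a \emph{mirror partner} of~$X$ (see Subsection~\ref{sub:partners}). By \cite{P13,P16}, there is a commutative diagram
\begin{equation}\label{eq:diagram}\tag{$\maltese$}
\xymatrix{
(\mathbb C^*)^3\ar@{^{(}->}[r]\ar[d]_{\mathsf p}&Y\ar[d]^{\mathsf w}\ar@{^{(}->}[r]&Z\ar[d]^{\mathsf f}\\
\mathbb C\ar@{=}[r]&\mathbb C\ar@{^{(}->}[r]&\mathbb P^1}
\end{equation}
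in which $Z$ is smooth and compact, $Y=Z\setminus\mathsf f^{-1}(\infty)$, and $-K_Z\sim\mathsf f^{-1}(\infty)$. Harder \cite{H} expressed the numbers $f^{p,q}$ in terms of $Z$. His formulas reduce the conjecture for these models to the following theorem of Cheltsov and Przyjalkowski \cite{CP}.

\begin{maintheorem*}
Let $X$ be a smooth Fano threefold, let $\mathsf p$ be any of its mirror partners, and consider a diagram \eqref{eq:diagram}. Write $\rho_P$ for the number of irreducible components of $\mathsf w^{-1}(P)$, and $F$ for a general fiber of $\mathsf f$. Then
\begin{gather}
h^{1,2}(X)=\sum_{P\in\mathbb C}(\rho_P-1),\label{eq:one}\tag{$\heartsuit$}\\
\rk\Pic(X)=\dim\operatorname{coker}\big(H^2(Z,\mathbb R)\to H^2(F,\mathbb R)\big)-2.\label{eq:two}\tag{$\diamondsuit$}
\end{gather}
\end{maintheorem*}

The case of Picard rank one goes back to \cite{P13,ILP}. For each of the other $88$ families, the proof in \cite{CP} finds the singular points of a pencil of surfaces, follows the special members through the resolution of the base locus, and computes the rank of an intersection matrix. The same case analysis is refined in \cite{DHKOP}. Related equalities are known for complete intersections \cite{PS}, for toric threefolds \cite{H}, and for toric complete intersections \cite{HL}.

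Our proof needs no resolution and no intersection matrix. The prime divisors of $Y$ outside the torus correspond to the ways in which $\mathsf p$ can be mutated, and both right-hand sides are found by counting them. For the $62$ families that have a toric degeneration with at most nodes, one argument on polytopes then proves the theorem. Four formulas cover $21$ more families. Each of the last $22$ takes one row of a table, obtained by counting lattice points in the plane.

We use none of the computations of Hodge numbers of Landau--Ginzburg models mentioned above, not even in rank one. Apart from the classification \cite{IP} and the known mirror partners and quantum periods, we quote Theorems~\ref{thm:ACGK}, \ref{thm:Galkin}, and~\ref{thm:period}. They serve only to choose a convenient mirror partner and say nothing about $Z$. The first two rest on computer enumerations of polytopes.

The link between mutations and divisors of Calabi--Yau varieties is due to Gross, Hacking, and Keel~\cite{GHK}. The idea of studying a Laurent polynomial through the set of all its mutations comes from~\cite{CKPT}. Our formula for the Picard rank is of Shioda--Tate type. Section~\ref{sec:nodal} uses the classical description of Minkowski summands by dilations of edges, as in \cite{Al}. On the Fano side, Betti numbers of smoothings of toric threefolds are computed in \cite{G1,CHP}.

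Section~\ref{sec:proof} contains the counting method. Sections~\ref{sec:nodal}, \ref{sec:series}, and \ref{sec:rest} apply it to the three groups of families.

\medskip
\textbf{Notation and conventions.}
We work over $\mathbb C$ and do not assume that $Z$ is projective. Families are numbered as in \cite{IP}, with \textnumero4.13 the family missing there. We denote the right-hand sides of \eqref{eq:one} and \eqref{eq:two} by $\kappa$ and $\tau$, and we put
$$
L=1+x+y,\qquad \Omega=\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dz}{z}.
$$
A weight $u\in\mathbb Z^n$ splits a Laurent polynomial $f$ in $n$ variables into homogeneous parts $f_k$. We write $u(f)$ for the least $k$ with $f_k\ne0$, and call this $f_k$ the \emph{lowest part} of $f$. We set $u(0)=+\infty$, and use the same notation for real weights.

\section{The proof}\label{sec:proof}

\subsection{Mirror partners}\label{sub:partners}

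The \emph{period} of a Laurent polynomial is the sequence of constant terms of its powers. A \emph{Minkowski polynomial} has a reflexive Newton polytope. On each facet it is a product of factors of the form $1+x$ or $y+(1+x)^k$, each in its own monomial coordinates, whose polygons together generate the lattice of the facet \cite{ACGK}. We ignore additive constants, since they only translate the base of \eqref{eq:diagram}.

In $98$ families the general member has very ample anticanonical class. Their mirror partners are the Minkowski polynomials whose period is the regularized quantum period of $X$, see \cite{ACGK,CCGK}. For the other seven families they are the following polynomials from \cite{P13,P16}, which are the ones treated in~\cite{CP}:\footnote{For \textnumero2.1, the factor $t+1$ is printed in \cite{CP} with exponent $6$. The pencil studied there corresponds to the exponent~$1$, as here.}
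\begin{equation}\label{eq:seven}
\begin{gathered}
1.1\colon\ \frac{(L+z)^6}{xyz},\qquad 2.2\colon\ \frac{(L+z)^2}{x}+\frac{(L+z)^4}{yz},\qquad 1.11\colon\ z+\frac{E_1}{z},\\
2.1\colon\ z+E_1+\frac{E_1}{z},\quad\ 2.3\colon\ z+E_2+\frac{E_2}{z},\quad\ 9.1\colon\ z+E_2+\frac1z,\quad\ 10.1\colon\ z+E_1+\frac1z.
\end{gathered}
\end{equation}
Here $E_1=L^6/(xy^2)$ and $E_2=L^4/(xy)$.

A \emph{mutation} is a substitution $z\mapsto zA(x,y)^{\pm1}$, composed with monomial changes of coordinates, that turns a given Laurent polynomial into another one. It preserves $\Omega$ up to sign.

\begin{theorem}[\cite{ACGK}]\label{thm:ACGK}
Minkowski polynomials in three variables with equal periods are connected by a sequence of mutations.
\end{theorem}

\subsection{Valuations}

A \emph{pair} $(u,g)$ consists of a weight $u\in\mathbb Z^3$ and an irreducible Laurent polynomial $g$, taken up to units, that is homogeneous of weight zero. Put
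$$
\nu_{u,g}(f)=\min_k\big(k+\ord_g f_k\big).
$$
For $u=0$ this is the order along the divisor $g=0$ of the torus. For $u\ne0$, choose monomial coordinates in which $u=(0,0,j)$ with $j>0$. Then $\nu_{u,g}$ is the order along $g=0$ in the torus with coordinates $x$, $y$, and $z'=z/g^j$. The form $\Omega$ has the same expression in these coordinates, so its order along $\nu_{u,g}$ is zero.

\begin{lemma}\label{lem:valuations}
Every divisorial valuation $\nu$ of $\mathbb C(x,y,z)$ with $\ord_\nu\Omega=0$ equals $\nu_{u,g}$ for a unique pair $(u,g)$.
\end{lemma}

\begin{proof}
The weight $u$ must be the restriction of $\nu$ to monomials. If $u=0$, then $\nu$ has a center on the torus. This center is a divisor, because exceptional divisors over a smooth variety have positive discrepancy.

Now let $u=(0,0,j)$ with $j>0$. The center of $\nu$ on $(\mathbb C^*)^2\times\mathbb C$ lies in the surface $z=0$. It is not the whole surface, along which $\Omega$ has a pole. Recall that a wedge product of logarithmic differentials has order at least $-1$ along every divisor. If the center were a point $(a,b,0)$, this would give
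$$
\ord_\nu\Omega\geqslant\nu(x-a)+\nu(y-b)-1\geqslant1.
$$
So the center is a curve $g=z=0$, and the same estimate gives $0\geqslant\nu(g)-1$. Hence $\nu(g)=1$ and $\nu(z')=0$. By the first case, $\nu$ is a divisor of the torus with coordinates $x,y,z'$, and this divisor is $g=0$.
\end{proof}

\subsection{Admissible pairs}

Let $p$ be a Laurent polynomial. A pair $(u,g)$ is \emph{admissible} for $p$ if $u\ne0$ and $\nu_{u,g}(p)\geqslant0$. Explicitly,
$$
g^k\ \text{divides}\ p_{-k}\ \text{for every}\ k>0,
$$
which says that passing from $z$ to $z'$ is a mutation of $p$. An admissible pair is \emph{vertical} if $\nu_{u,g}(p-\lambda)>0$ for some $\lambda\in\mathbb C$, and \emph{horizontal} otherwise. For a vertical pair, $g^{k+1}$ divides $p_{-k}$ for all $k>0$.

\begin{lemma}\label{lem:form}
The form $\Omega$ has neither zeros nor poles on $Y$.
\end{lemma}

\begin{proof}
A generator of $K_Y$ is a monomial times $\Omega$. Let $m$ be the exponent of this monomial. If $(u,g)$ is admissible for $\mathsf p$, then $\nu_{u,g}$ has a center on $Y$, since $\mathsf w$ is proper. This gives $\langle u,m\rangle\geqslant0$. So it suffices to show that the admissible weights lie in no closed half-space.

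If the Newton polytope is reflexive, the primitive inner normal of every facet is admissible, with $g$ any factor of the lowest part. For \textnumero1.1 and \textnumero2.2, take the three basis vectors and $(-1,-1,-1)$, with $g$ the lowest part of $L+z$. For the other five polynomials in \eqref{eq:seven}, the following weights are admissible:
\begin{itemize}
\item $(1,0,0)$, $(0,1,0)$, and $(-1,-1,0)$, with $g$ the lowest part of $L$;
\item one of $(1,0,-1)$, $(2,0,-1)$, and one of $(0,0,1)$, $(1,0,1)$, with $g$ a factor of $\mathsf p_{-1}$.\qedhere
\end{itemize}
\end{proof}

Let $h$ and $v$ be the numbers of horizontal and vertical pairs of $p$, and put
$$
\delta=\sum_{\lambda\in\mathbb C}\big(\#\{\text{distinct irreducible factors of }p-\lambda\}-1\big).
$$

\begin{proposition}\label{prop:count}
Let $p$ be obtained from $\mathsf p$ by mutations. Then
\begin{equation}\label{eq:star}\tag{$\bigstar$}
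\kappa=v+\delta,\qquad \tau=23+\delta-h.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:form}, a prime divisor of $Y$ gives a valuation with $\ord_\nu\Omega=0$ and $\nu(p)\geqslant0$. Conversely, a divisorial valuation with these properties has a center on $Y$, and the center is a divisor because $Y$ is smooth. By Lemma~\ref{lem:valuations}, applied in the coordinates of $p$, the prime divisors of $Y$ are the pairs $(0,g)$ and the admissible pairs. The components of the fiber over $\lambda$ are those with $\nu(p-\lambda)>0$. This proves the first equality.

Since $Z$ is rational, $H^1(\mathcal O_Z)=H^2(\mathcal O_Z)=0$, and $H^2(Z,\mathbb R)$ is spanned by divisors. Adjunction, Serre duality, and the sequence $0\to K_Z\to\mathcal O_Z\to\mathcal O_F\to0$ show that $F$ is a K3 surface. So a divisor on $Z$ has zero class on $F$ if and only if it is trivial on the generic fiber $F_\eta$. Hence $\tau=20-\rk\Pic(F_\eta)$.

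Let $R$ be the Laurent ring with all the elements $p-\lambda$ inverted. The prime divisors of $F_\eta$ are those of $\operatorname{Spec}R$ and the horizontal pairs. As $R$ is factorial, we get an exact sequence
$$
1\to\mathbb C(p)^*\to R^*\to\mathbb Z^h\to\Pic(F_\eta)\to0.
$$
The group $R^*/\mathbb C^*$ is freely generated by $x$, $y$, $z$, and the irreducible factors of the polynomials $p-\lambda$. Thus $R^*/\mathbb C(p)^*$ has rank $3+\delta$, and $\rk\Pic(F_\eta)=h-3-\delta$.
\end{proof}

\begin{example}
Let $X=\mathbb P^1\times\mathbb P^1\times\mathbb P^1$ and $p=x+y+z+\frac1x+\frac1y+\frac1z$. There is one admissible pair for each vertex and each edge midpoint of the cube $[-1,1]^3$, and all of them are horizontal. The octahedron is Minkowski indecomposable, so $\delta=0$. Thus $\kappa=0$ and $\tau=23-20=3$.
\end{example}

\begin{remark}
Lemma~\ref{lem:form}, and with it Main Theorem, also holds for a compactification $Y'$ of any mutation $p$ of $\mathsf p$. Indeed, a generator of $K_{Y'}$ is a monomial times $\Omega$. This monomial is regular along all admissible pairs of $p$, hence on $Y$. So it is a polynomial in $p$, and therefore a constant.
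\end{remark}

\subsection{Polynomials of width two}\label{sub:width}

Let $A$, $B$, $C$ be Laurent polynomials in $x$ and $y$. The mutation $z\mapsto z/A$ turns $Az+B+C/z$ into
\begin{equation}\label{eq:width}
p=z+B+\frac Qz=\frac{(z+B/2)^2}{z}-\frac{D}{4z},\qquad Q=AC,\quad D=B^2-4Q.
\end{equation}
We assume that the origin is interior to the Newton polytope, that is, $Q\ne0$ and
\begin{equation}\label{eq:interior}
\min\big(u(B),u(Q)\big)<0\quad\text{for all nonzero}\ u\in\mathbb R^2.
\end{equation}
Pairs in two variables and their valuations are defined as before, and we call them \emph{planar}.

\begin{lemma}\label{lem:width}
The following is a complete list of the admissible pairs of \eqref{eq:width}.
\begin{itemize}
\item[(i)] A planar pair $(u,g)$ whose valuation $\nu$ satisfies $\nu(B)\geqslant0$ gives the pairs $((u,c),g)$ with $0\leqslant c\leqslant\nu(Q)$ and $(u,c)\ne0$. Such a pair is vertical if and only if $0<c<\nu(Q)$ and $\nu(B-\lambda)>0$ for some $\lambda$.
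\item[(ii)] A weight $u\in\mathbb Z^2$ with $u(B)\geqslant-1$ and $u(D)=-2$ gives two horizontal pairs if $D_{-2}$ is a square, and one horizontal pair otherwise.
\item[(iii)] A weight with $u(B)=-2$ and $u(D)\geqslant-2$ gives one horizontal pair.
\item[(iv)] A weight with $u(B)=-1$ and $u(D)\geqslant-1$ gives one pair, which is vertical if $u(D)\geqslant0$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a pair $((u,c),g)$. If $g$ does not involve $z$, its value on $p-\lambda$ is
$$
\min\big(c,\ \nu(B-\lambda),\ \nu(Q)-c\big).
$$
This gives (i).

Suppose that $g$ involves $z$ and the pair is admissible. A nonzero part $p_{-k}$ can be divisible by $g^k$ only if $k\leqslant2$, and for $k=2$ it must contain the term $z$. In particular, $c\geqslant-2$.

Let $c=-2$. Then $p_{-2}$ is the lowest part and equals $g^2$ up to a unit. Hence $u(B)=-2$ and $g=z+B_{-2}/2$ up to a unit. For such a pair, the first term on the right of \eqref{eq:width} has nonnegative value, and the second has value $u(D)+2$. As $g^3$ does not divide $p_{-2}$, we get (iii).

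Let $c\geqslant-1$. Then $p_{-1}$ is the lowest part. For $c=-1$, this means that $u(B)\geqslant-1$ and $u(D)\geqslant-2$, and that $g$ is a factor other than $z$ of
\begin{equation}\label{eq:quadratic}
z^2+B_{-1}z+Q_{-2}.
\end{equation}
For $c\geqslant0$, both terms of $p_{-1}=B_{-1}+Q_{c-1}/z$ are nonzero. So $u(B)=-1$ and $c=u(Q)+1$, and $g$ is unique. Such a pair exists exactly when $z$ is a simple factor of \eqref{eq:quadratic}.

Thus the pairs with $c\geqslant-1$ over $u$ are counted by the distinct irreducible factors of \eqref{eq:quadratic}, unless it equals $z^2$, when there are none. Its discriminant is $D_{-2}$. If $D_{-2}\ne0$, then $g^2$ does not divide $p_{-1}$, and we get (ii). If $D_{-2}=0$, then $g=z+B_{-1}/2$. The first term on the right of \eqref{eq:width} now has positive value, and the second has value $u(D)+1$. This gives (iv).
\end{proof}

The planar pairs in (i) are easy to list. For $u=0$ they are the factors of $Q$. For $u\ne0$, condition \eqref{eq:interior} forces $g$ to divide the lowest part of $B$ or $Q$, so $u$ is a multiple of an inner edge normal of one of the two Newton polygons. The function $j\mapsto\nu_{ju,g}(f)$ is concave and nonnegative at $j=0$, so on each ray we may stop at the first failure. Finally, $\nu_{u,g}$ is additive on products, and $\nu_{u,g}(f)$ equals $u(f)$ or $u(f)+1$ if $g$ divides the lowest part of $f$ zero times or once, respectively.

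\subsection{Reducible fibers in the torus}

For the polynomial \eqref{eq:width}, the number $\delta$ counts the values $\lambda$ for which $D_\lambda=(B-\lambda)^2-4Q$ is a nonzero square. Equivalently, $B-\lambda=Q_1'+Q_2'$ and $Q=Q_1'Q_2'$ for two distinct Laurent polynomials $Q_1'$ and $Q_2'$.

\begin{lemma}\label{lem:delta}
\begin{itemize}
\item[(a)] If $D_{-2}$ is not a square for some weight in Lemma~\ref{lem:width}(ii), then $\delta=0$.
\item[(b)] Suppose that $u(B)=-1$ and $u(Q)\geqslant-1$ for some $u$, and that $B_{-1}$ does not divide the lowest part of $Q$. Then $\delta=0$.
\item[(c)] Let $B=Q_1+Q_2$ and $Q=Q_1Q_2$, where the Newton polygon of $Q_1$ is strictly contained in that of $Q_2$. Suppose that the set $\{u\in\mathbb R^2:u(Q_1)>u(Q_2)\}$ is connected, and that every divisor of $Q$ with the same polygon as $Q_1$ is proportional to $Q_1$. Then $\delta=1$.
\end{itemize}
\end{lemma}

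\begin{proof}
In (a), the lowest part of every $D_\lambda$ is $D_{-2}$. In (b), the numbers $u(Q_1')$ and $u(Q_2')$ would be different, so $B_{-1}$ would be the lowest part of a divisor of $Q$.

In (c), let $Q_1',Q_2'$ correspond to some $\lambda$, and let $u\ne0$. The numbers $u(Q_1')$ and $u(Q_2')$ have sum $u(Q)$ and minimum $\min(u(B-\lambda),u(Q)/2)$. By \eqref{eq:interior}, this does not depend on $\lambda$. So they are $u(Q_1)$ and $u(Q_2)$ in some order, and by connectedness we may assume that $u(Q_1')=u(Q_1)$ for all $u$. Then $Q_1'=cQ_1$ and $Q_2'=Q_2/c$ for a constant $c$. If $u(Q_1)>u(Q_2)$, both $Q_2$ and $Q_2'$ have the same lowest part as $B$. Hence $c=1$ and $\lambda=0$.
\end{proof}

\subsection{Scheme of the proof}

By Theorem~\ref{thm:ACGK} and Proposition~\ref{prop:count}, it remains to evaluate \eqref{eq:star} on one mirror partner of each family, or on a mutation of it. The next three sections do this for $62$, $21$, and $22$ families, which together are all $105$.

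\section{Fano threefolds with nodal toric degenerations}\label{sec:nodal}

\begin{theorem}[Galkin \cite{G1}]\label{thm:Galkin}
Each of the $44$ families
$$
1.10,\quad 1.14\text{--}1.16,\quad 2.12,\quad 2.17,\quad 2.19\text{--}2.32,\quad 3.7,\quad 3.10\text{--}3.24,\quad 4.1\text{--}4.8
$$
has a member that degenerates to a toric Fano threefold with only ordinary double points.
\end{theorem}

We add the $18$ toric families 1.17, 2.33--2.36, 3.25--3.31, 4.9--4.12, 5.2, and 5.3, with the trivial degeneration. Let $X_0$ be the toric threefold, let $\Delta$ be its fan polytope, and let $p$ be the sum of the monomials at the vertices of $\Delta$.

\begin{theorem}[\cite{NNU,T}]\label{thm:period}
If a smooth Fano variety $X$ degenerates to a toric Fano variety that has a small resolution, then the period of the sum of the vertex monomials is the regularized quantum period of~$X$.
\end{theorem}

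Namely, by \cite{NNU} this sum is the potential of the monotone Lagrangian torus given by the degeneration, and by \cite{T} the period of the potential of any monotone torus is the regularized quantum period. For an approach through conifold transitions, see \cite{G2}.

The polytope $\Delta$ is reflexive. Its facets are unimodular triangles, say $t$ of them, and unit squares, say $q$ of them. On these facets $p$ has the form $1+x+y$ and $(1+x)(1+y)$. So $p$ is a Minkowski polynomial and a mirror partner of $X$. The number of edges of $\Delta$ is $e=\frac32t+2q$.

\begin{lemma}\label{lem:h}
One has $v=0$ and $h=24-t/2$.
\end{lemma}

\begin{proof}
For $u\ne0$, the lowest part of $p$ is squarefree. So $(u,g)$ is admissible if and only if $u(p)=-1$ and $g$ divides $p_{-1}$, and no pair is vertical. The weights with $u(p)=-1$ are the boundary lattice points of the polar polytope $\nabla$. The vertices of $\nabla$ give $t+2q$ pairs. An interior point of an edge gives one pair, and an interior point of a facet gives none.

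The lengths of the edges of $\nabla$ add up to $24$. Indeed, on a small toric resolution of $X_0$ the class $c_2$ is the sum of the invariant curves, the nonzero anticanonical degrees of these curves are the lengths in question, and $c_1c_2=24$. Thus $h=t+2q+24-e$.
\end{proof}

Consider the equivalence relation on the edges of $\Delta$ generated by two rules: the sides of a triangular facet are equivalent, and so are opposite sides of a square facet. Let $r$ be the number of classes.

\begin{lemma}\label{lem:r}
One has $\delta=r-1$.
\end{lemma}

\begin{proof}
For a class $C$, define a map $\phi_C$ from the vertices of $\Delta$ to $\mathbb Z^3$ as follows. Along an edge $ab$, the difference $\phi_C(b)-\phi_C(a)$ is $b-a$ if the edge is in $C$, and is zero otherwise. These increments sum to zero around each facet, so $\phi_C$ exists. We normalize the maps so that $\sum_C\phi_C$ is the identity. Let $f_C$ be the sum of the monomials in the image of $\phi_C$.

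Given a weight, every vertex of $\Delta$ is reached from the lowest face by a path of edges along which the weight increases. So the lowest part of $f_C$ is supported on the image of the lowest face. For a facet, it is therefore a monomial times those factors of the facet polynomial whose edges lie in $C$. Hence $\prod_Cf_C$ and $p$ have the same lowest part for every facet. Their difference is supported in the interior of $\Delta$, so that
$$
\prod_Cf_C=p-\lambda_0\quad\text{for some}\ \lambda_0\in\mathbb C.
$$

Now let $p-\lambda=ff'$ with $f$ and $f'$ nonunits. Each edge of $\Delta$ is primitive, so it comes from exactly one of the two Newton polytopes. By unique factorization on the facets, the edges coming from $f$ form a union of classes. Let $\tilde f$ be the product of the corresponding $f_C$. For each facet, the lowest parts of $f$ and $\tilde f$ agree up to a unit. Adjacent facets give the same unit, so we may take it to be $1$.

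Then $f-\tilde f$ is supported in the interior of the Newton polytope of $f$. There is no lattice point there: adding to it two vertices of the polytope of $f'$ would give two interior lattice points of $\Delta$. Thus $f=\tilde f$. It follows that $\lambda=\lambda_0$, and that the $r$ polynomials $f_C$ are the distinct irreducible factors of $p-\lambda_0$.
\end{proof}

\begin{lemma}\label{lem:pic}
One has $r=\rk\Pic(X_0)+2-t/2$.
\end{lemma}

\begin{proof}
Let $T_\Phi$ be the tangent plane of a facet $\Phi$. Consider the linear map $\mathbb R^e\to\bigoplus_\Phi T_\Phi$ that sends a function $s$ on the edges to the sums $\sum s(\varepsilon)\vec\varepsilon$ over the oriented boundaries of the facets. Its kernel consists of the functions constant on classes, and has dimension $r$.

The kernel of the transposed map consists of the collections of linear forms on the planes $T_\Phi$ that agree along common edges. Since $\partial\Delta$ is simply connected, these are the differentials of the continuous functions on $\partial\Delta$ that are affine on each facet. Such functions are the same as piecewise linear functions on the fan of $X_0$, which form a space of dimension $\rk\Pic(X_0)+3$. Discarding the constants, we get
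$$
r=e-2(t+q)+\rk\Pic(X_0)+2=\rk\Pic(X_0)+2-t/2.\qedhere
$$
\end{proof}

By \eqref{eq:star} and the three lemmas,
$$
\tau=\rk\Pic(X_0),\qquad \kappa=\rk\Pic(X_0)+1-t/2.
$$
Topologically, $X_0$ is obtained from $X$ by contracting $q$ disjoint three-spheres to points. This preserves $H^2$, which equals $\Pic$ for both varieties, and raises the Euler characteristic by $q$. The Euler characteristic of $X_0$ is the number $t+q$ of torus fixed points. Hence
$$
\rk\Pic(X)=\rk\Pic(X_0),\qquad 2+2\rk\Pic(X)-2h^{1,2}(X)=t.
$$
This proves Main Theorem for these $62$ families.

\section{Fano threefolds related to del Pezzo surfaces}\label{sec:series}

Let $E$ be one of the polynomials in Table~\ref{tab:E}, and let $d$ be its subscript. It is a mirror of a del Pezzo surface of degree $d$. We consider four series:
$$
\mathrm{I}\colon\ z+E+\frac1z,\qquad \mathrm{II}\colon\ z+\frac Ez,\qquad \mathrm{III}\colon\ (1+z)\Big(1+\frac Ez\Big),\qquad \mathrm{IV}\colon\ \frac{E(1+z)^2}{z}.
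$$

\begin{table}[ht]
\footnotesize\renewcommand\arraystretch{1.3}
\begin{tabular}{|l|l|c|c||c|c|c|c|}
\hline
$E$ & values $\nu(E)$ & $n$ & $\sigma$ & I & II & III & IV\\
\hline\hline
$E_1=L^6/(xy^2)$ & 6; 543210, 420, 30 & 9 & 30 & 10.1 (0) & 1.11 (21) & 2.1 (22) & 1.1 (52)\\
$E_2=L^4/(xy)$ & 4; 3210, 3210, 20 & 8 & 18 & 9.1 (0) & & 2.3 (11) & 1.2 (30)\\
$E_3=L^3/(xy)$ & 3; 210, 210, 210 & 7 & 12 & 8.1 (0) & 1.13 (5) & 2.5 (6) & 1.3 (20)\\
$E_4=(1+x)^2(1+y)^2/(xy)$ & 2, 2; 10, 10, 10, 10 & 6 & 8 & 7.1 (0) & & 2.10 (3) & 1.4 (14)\\
$E_5=L(1+x)(1+y)/(xy)$ & 1, 1, 1; 10, 10, 0, 0, 0 & 5 & 5 & 6.1 (0) & & 2.14 (1) & 1.5 (10)\\
$E_6=(1+x)(1+y)(x+y)/(xy)$ & 1, 1, 1; six zeros & 3 & 3 & & & & 2.6 (9)\\
$E_6'=L(x+y+xy)/(xy)$ & 1, 1; six zeros & 2 & 2 & & & & 3.1 (8)\\
$E_7=L(1+xy)/(xy)$ & 1, 1; five zeros & 2 & 2 & & & & 2.8 (9)\\
$E_8=(x+y)(1+xy)/(xy)$ & 1, 1; four zeros & 2 & 2 & & & & 1.12 (10)\\
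\hline
\end{tabular}
\smallskip
\caption{Each digit in the second column is one value. The number in brackets is $h^{1,2}(X)$.}\label{tab:E}
\end{table}

\subsection{Mirror partners}

For $d\leqslant2$, the entries in series I--III are among the polynomials \eqref{eq:seven}. The mutation
\begin{equation}\label{eq:mutation}
(y,z)\mapsto\Big(\frac{y}{1+z},\frac{yz}{1+z}\Big)
\end{equation}
turns $L+z$ into $L$. Up to a monomial change, it takes the partners $(L+z)^6/(xyz)$ and $(L+z)^4/(xyz)$ of \textnumero1.1 and \textnumero1.2 to series IV.

For $3\leqslant d\leqslant7$, all four polynomials are Minkowski polynomials. Indeed, the facets are copies of the polygon of $E$, and triangles or rectangles of height one over its edges. For $d=8$, series IV is a mutation of the Minkowski polynomial $(xz+yz+1+xy)^2/(xyz)$.

If $e_k$ is the constant term of $E^k$, the $N$-th terms of the four periods are
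$$
\sum_k\binom N{2k}\binom{2k}ke_{N-2k},\qquad \binom N{N/2}e_{N/2},\qquad \sum_k\binom Nk^2e_k,\qquad \binom{2N}Ne_N,
$$
where the second is zero for odd $N$. Up to the shift by a constant, these are the regularized quantum periods of the listed families \cite{CCGK}. Geometrically, $E$ corresponds to a threefold $V$ with $-K_V=2H$ and $H^3=d$, namely the flag variety for $E_6$ and $(\mathbb P^1)^3$ for $E_6'$. The four series are the mirrors of $\mathbb P^1\times H$, of $V$, of the blow up of $V$ in the base curve of a pencil in $|H|$, and of the double cover of $V$ branched in $|2H|$.

\subsection{The count}

The second column of Table~\ref{tab:E} lists first the multiplicities of the factors of $E$. After the semicolon it lists, edge by edge, the nonnegative values of planar pairs with nonzero weight. An edge of length $\ell$ with primitive inner normal $u$ gives the values $\ell+j\,u(E)$ for $j\geqslant1$. In every row there are $12-d$ values after the semicolon. We let $n$ be the number of all positive values and $\sigma$ their sum.

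There are $d$ weights with $u(E)=-1$ and $2d$ weights with $u(E)=-2$. For $d\geqslant3$ this holds because the polar polygon is a lattice polygon of perimeter $d$. For $E_1$ these weights are $(1,0)$ and $(2,0),(0,1)$. For $E_2$ they are $(1,0),(0,1)$ and $(2,0),(1,1),(0,2),(-1,-1)$.

\begin{lemma}
The four series have the following invariants.
\begin{center}\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c||c|c|c||c|c|}
\hline
 & $(B,Q)$ & $D$ & $h$ & $v$ & $\delta$ & $\tau$ & $\kappa$\\
\hline\hline
I & $(E,1)$ & $E^2-4$ & $12+d$ & $0$ & $0$ & $11-d$ & $0$\\
II & $(0,E)$ & $-4E$ & $12+d+n$ & $\sigma-n$ & $0$ & $11-d-n$ & $\sigma-n$\\
III & $(1+E,E)$ & $(E-1)^2$ & $12+d+n$ & $\sigma-n$ & $1$ & $12-d-n$ & $\sigma-n+1$\\
IV & $(2E,E^2)$ & $0$ & $12+d+n$ & $2\sigma-n+d$ & $0$ & $11-d-n$ & $2\sigma-n+d$\\
\hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:width}. In series I, case (i) gives $12-d$ horizontal pairs. In the other series it gives $12-d+n$ horizontal pairs, and $\nu(Q)-1$ vertical pairs for each of the $n$ positive values.

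The remaining cases give $2d$ horizontal pairs in every series. In I and III, these come from case (ii) for the $d$ weights with $u(E)=-1$. In II, they come from case (ii) for the $2d$ weights with $u(E)=-2$; here $E_{-2}$ is not a square, because the vertices of the polygon are primitive. In IV, they come from case (iii), and case (iv) adds $d$ vertical pairs.

The values of $\delta$ in I, II, III follow from parts (b), (a), (c) of Lemma~\ref{lem:delta}, respectively. In IV, the polynomial $D_\lambda=\lambda^2-4\lambda E$ is zero or has $u(D_\lambda)=-1$ for some $u$, so it is never a nonzero square.
\end{proof}

Substituting $d$, $n$, and $\sigma$, we obtain the Picard rank and the number $h^{1,2}$ of each of the $21$ families in Table~\ref{tab:E}.

\section{The remaining Fano threefolds}\label{sec:rest}

\subsection{Mirror partners}

For \textnumero1.6--1.9 we take the polynomials in the table of \cite{P13}, which are Minkowski polynomials. For \textnumero2.2 we apply \eqref{eq:mutation} to the polynomial in \eqref{eq:seven}. For the other $17$ families we take the Minkowski polynomial chosen in \cite{CP}, in the coordinates of the quartic pencil written there.

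Each of these polynomials has only terms of degrees $-1$, $0$, $1$ for a suitable grading. So it mutates to the form \eqref{eq:width}. Tables~\ref{tab:split} and~\ref{tab:nonsplit} give the grading, as a variable or a weight, and the resulting planar data in monomial coordinates $x,y$. We put $W=(1+x)^2/x$ and $M=xy+(1+y)^2$. The last columns describe the weights $u=(a,b)\ne0$ that occur in cases (ii)--(iv) of Lemma~\ref{lem:width}. They are read off the Newton polygons of $B$ and $D$.

\begin{table}[ht]
\footnotesize\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|l|l|l|}
\hline
\textnumero & grading & $Q_1$ & $Q_2$ & weights\\
\hline\hline
1.6 & $y$ & $L(1+y)/x$ & $L^2(1+y)/(xy)$ & $u(E_5)=-1$\\
1.7 & $x$ & $L$ & $L(y+W)/y$ & $|a|\leqslant1$, \ $a+b\leqslant1$, \ $-2\leqslant b\leqslant2a+1$\\
1.8 & $z$ & $E_5/L$ & $E_5$ & $u(E_6)=-1$\\
1.9 & $z$ & $1+1/x+1/y$ & $E_6$ & $-1\leqslant a,b\leqslant2$, \ $|a-b|\leqslant1$\\
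2.4 & $y$ & $L$ & $E_3$ & $u(E_3)=-1$\\
2.7 & $y$ & $L(x+y)/(xy)$ & $E_6'$ & $-1\leqslant a,b\leqslant2$, \ $|a-b|\leqslant2$\\
2.9 & $x$ & $E_6/(1+y)$ & $E_6$ & $-1\leqslant a,b\leqslant2$, \ $-2\leqslant a-b\leqslant1$\\
2.11 & $x$ & $L$ & $E_7$ & $-2\leqslant a,b\leqslant1$, \ $a+b\leqslant1$\\
\hline
\end{tabular}
\smallskip
\caption{Here $B=Q_1+Q_2$, $Q=Q_1Q_2$, and $D=(Q_2-Q_1)^2$.}\label{tab:split}
\end{table}

\begin{table}[ht]
\scriptsize\renewcommand\arraystretch{1.35}\setlength\tabcolsep{3pt}
\begin{tabular}{|c|c|l|l|l|l|}
\hline
\textnumero & grading & $B$ & $Q$ & (ii), $D_{-2}$ a square & (ii), $D_{-2}$ not a square\\
\hline\hline
2.2 & $z$ & $L^2/x+2L^4/y^2$ & $L^8/y^4$ & $(1,0)$ & \\
2.13 & $y$ & $x+y+3+2/y$ & $LM(1+y)/(xy^2)$ & $(-1,0),(-1,\pm1)$ & $(2,0),(0,\pm1)$\\
2.15 & $(1,1,1)$ & $L$ & $E_3$ & $(-1,-1)$ & $(2,0),(1,1),(0,2),(-1,0),(0,-1)$\\
2.16 & $(1,0,1)$ & $W(1+y)/y$ & $E_4$ & $(0,1),(\pm1,0)$ & $(0,-2),(\pm1,-1)$\\
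2.18 & $(0,1,-1)$ & $W(1+y)/y$ & $E_4/x$ & $(0,1),(-1,0),(-1,-1)$ & $(1,0),(0,-2),(-1,-2)$\\
3.2 & $(1,1,1)$ & $E_3$ & $L^2/(xy)$ & $u(B)=-1$ & \\
3.3 & $z$ & $y+y/x+2W+W/y$ & $LW$ & $(1,0),(0,\pm1),(-1,-1)$ & $(-1,0)$\\
3.4 & $x$ & $y+2W$ & $W(y+W)(1+y)/y$ & $(0,-1),(\pm1,-1)$ & $(0,2),(\pm1,0)$\\
3.5 & $z$ & $L^2(x+y)/(xy)$ & $L(x+y)/x$ & $u(B)=-1$ & \\
3.6 & $z$ & $LM/(xy)$ & $L^2/x$ & $u(B)=-1$ & \\
3.8 & $z$ & $E_5$ & $L(1+x)/(xy)$ & $u(B)=-1$ & \\
3.9 & $z$ & $L(1+x)/x$ & $(1+x)^3/(xy)$ & $(1,0),(0,-1),(-1,-1)$ & $(0,2),(1,1),(-1,0)$\\
4.13 & $z$ & $E_5$ & $L/y$ & $u(B)=-1$ & \\
5.1 & $z$ & $E_5$ & $L/(xy)$ & $u(B)=-1$ & \\
\hline
\end{tabular}
\smallskip
\caption{The only weight in cases (iii) and (iv) is $(0,1)$ for \textnumero2.2, in case (iii).}\label{tab:nonsplit}
\end{table}

\subsection{Reducible fibers in the torus}

\begin{lemma}\label{lem:rest}
One has $\delta=1$ in Table~\ref{tab:split} and $\delta=0$ in Table~\ref{tab:nonsplit}.
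\end{lemma}

\begin{proof}
In Table~\ref{tab:split}, the polygon of $Q_1$ lies in that of $Q_2$. The weights with $u(Q_1)=u(Q_2)$ form one closed sector, which is a ray for \textnumero2.4. In each row, the irreducible factors of $Q$ can be ordered so that each has an edge normal not shared by the later ones. So the polygon of a divisor of $Q$ determines it up to a constant, and Lemma~\ref{lem:delta}(c) applies.

In Table~\ref{tab:nonsplit}, Lemma~\ref{lem:delta}(a) covers the seven rows with an entry in the last column. For \textnumero3.2, 3.5, 3.6, 3.8, 4.13, and 5.1, use Lemma~\ref{lem:delta}(b) with $u=(1,0)$: the factor $1+y$ has larger multiplicity in $B_{-1}$ than in the lowest part of $Q$. For \textnumero2.2 and $u=(0,1)$, the lowest part of $D_\lambda$ is $4(1+x)^4(W-\lambda)/y^2$. It has a simple pole along $x=0$, so it is not a square.
\end{proof}

\subsection{The count}

Table~\ref{tab:count} records the output of Lemma~\ref{lem:width}. Its left part lists the numbers $m=\nu(Q)$ for the planar pairs of case (i). The column $0$ contains the multiplicities of the factors of $Q$. A column $u\ne0$ contains the values for $u,2u,3u,\ldots$, where $g$ is the one of $1+y$, $1+x$, $1+y/x$ that has weight zero. Every other edge normal or factor already fails at the primitive weight.

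An entry $m$ gives $m$ pairs in the column $0$, and $m+1$ pairs in the other columns. It is underlined if $m\geqslant2$ and $\nu(B-\lambda)>0$ for some $\lambda$; this always happens with $\lambda=0$. Then $m-1$ of its pairs are vertical.

The right part gives the numbers of weights in cases (ii)--(iv), with (ii) split into squares and nonsquares. All weights in case (iv) belong to Table~\ref{tab:split}. There $u(D)$ is even, so they give vertical pairs.

\begin{table}[ht]
\footnotesize\renewcommand\arraystretch{1.2}\setlength\tabcolsep{4pt}
\begin{tabular}{|c||c|c|c|c|c|c|c||c|c|c||c|c||c|c|}
\hline
\textnumero & $0$ & $(1,0)$ & $(0,1)$ & $(-1,-1)$ & $(-1,0)$ & $(0,-1)$ & $(1,1)$ & (ii) & (iii) & (iv) & $h$ & $v$ & $\tau$ & $\kappa$\\
\hline\hline
1.6 & \U3 \U2 & \U3 1 & \U2 1 & 1 & 1 & & & 4, 0 & 1 & 0 & 23 & 6 & 1 & 7\\
1.7 & \U2 1 & 1 & \U2 \U2 1 & 1 & & & & 4, 0 & 3 & 1 & 23 & 4 & 1 & 5\\
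1.8 & \U2 \U2 1 & 1 & 1 & 0 & 1 & 1 & & 5, 0 & 1 & 0 & 23 & 2 & 1 & 3\\
1.9 & 1 1 1 1 & & & 0 & 1 & 1 & 0 & 5, 0 & 3 & 1 & 23 & 1 & 1 & 2\\
2.4 & \U4 & \U3 \U2 1 & \U3 \U2 1 & 2 & & & & 3, 0 & 0 & 0 & 22 & 9 & 2 & 10\\
2.7 & \U2 1 1 & 0 & 0 & 2 & & & 0 & 3, 0 & 7 & 3 & 22 & 4 & 2 & 5\\
2.9 & \U2 \U2 1 & & 0 & 1 & & 1 & 0 & 4, 0 & 5 & 2 & 22 & 4 & 2 & 5\\
2.11 & \U2 1 & 1 & 1 & 0 & & & & 4, 0 & 7 & 3 & 22 & 4 & 2 & 5\\
\hline
2.2 & \U8 & \U8 8 & \U4 0 & \U4 0 & & & & 1, 0 & 1 & 0 & 21 & 20 & 2 & 20\\
2.13 & 1 1 1 & \U2 \U2 1 0 & & 1 & & & & 3, 3 & 0 & 0 & 21 & 2 & 2 & 2\\
2.15 & \U3 & \U2 1 0 & \U2 1 0 & 2 & & & & 1, 5 & 0 & 0 & 21 & 4 & 2 & 4\\
2.16 & \U2 \U2 & 1 & 1 0 & & 1 & 1 0 & & 3, 3 & 0 & 0 & 21 & 2 & 2 & 2\\
2.18 & \U2 \U2 & 0 & 1 0 & & 2 & 1 0 & & 3, 3 & 0 & 0 & 21 & 2 & 2 & 2\\
3.2 & \U2 & 1 0 & 1 0 & \U2 \U2 2 & & & & 3, 0 & 0 & 0 & 20 & 3 & 3 & 3\\
3.3 & \U2 1 & 0 & \U3 3 & & & 1 & & 4, 1 & 0 & 0 & 20 & 3 & 3 & 3\\
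3.4 & 2 1 1 & & \U2 \U2 1 0 & & & & & 3, 3 & 0 & 0 & 20 & 2 & 3 & 2\\
3.5 & 1 1 & 0 & 1 1 & 1 0 & & & 1 & 4, 0 & 0 & 0 & 20 & 0 & 3 & 0\\
3.6 & \U2 & 1 0 & 2 & 1 0 & & & & 5, 0 & 0 & 0 & 20 & 1 & 3 & 1\\
3.8 & 1 1 & 0 & 1 0 & 1 & & 1 & & 5, 0 & 0 & 0 & 20 & 0 & 3 & 0\\
3.9 & \U3 & & \U2 1 0 & & & 4 & & 3, 3 & 0 & 0 & 20 & 3 & 3 & 3\\
4.13 & 1 & 1 1 & 0 & 1 & & 0 & & 5, 0 & 0 & 0 & 19 & 0 & 4 & 0\\
5.1 & 1 & 0 & 0 & 2 & 0 & 0 & & 5, 0 & 0 & 0 & 18 & 0 & 5 & 0\\
\hline
\end{tabular}
\smallskip
\caption{Admissible pairs for the remaining $22$ families.}\label{tab:count}
\end{table}

The entries are computed by the rules at the end of Subsection~\ref{sub:width}. We write out one row of each kind.

\begin{example}[Family \textnumero1.7]
The factors of $Q$ are $L$, which is double and divides $B$, and $y+W$. The conditions $\nu(B)\geqslant0$ and $\nu(Q)\geqslant0$ together say that $\nu(Q_1)\geqslant0$ and $\nu(Q_2)\geqslant0$. The edge normals of $Q_2$ are $(1,0)$, $(0,1)$, $(-1,-1)$, $(1,-1)$. On their $j$-th multiples, $(\nu(Q_1),\nu(Q_2))$ equals
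$$
(1,\,1-j),\qquad (1,\,1+\min(2,j)-j),\qquad (1-j,\,2-j),\qquad (-j,\,1-j).
$$
So case (i) gives $12$ horizontal and $3$ vertical pairs. Next, $D=(LW/y)^2$. The weights $(1,0)$, $(0,1)$, $(\pm1,-1)$ fall under (ii), the weights $(0,-2)$, $(\pm1,-2)$ under (iii), and $(0,-1)$ under (iv). Thus $h=12+8+3=23$ and $v=3+1=4$.
\end{example}

\begin{example}[Family \textnumero3.4]
The factors of $Q$ are $1+x$, $y+W$, and $1+y$. Only the first is double, and $B$ restricts to $y$ on it. They give $4$ horizontal pairs. For $u=(0,j)$ one has $\nu(B)=\min(2,j)$ and $\nu(Q)=2+\min(2,j)-j$, which gives $7$ horizontal and $2$ vertical pairs. On the other edges of the polygon of $Q$ one has $\nu(B)<0$.

Finally, $D=y^2-4W-4W^2/y$, and $u(D)\geqslant-2$ means that $b\geqslant-1$ and $2|a|+b\leqslant2$. The weight $(0,1)$ gives nothing. The three weights with $b=-1$ have $D_{-2}=y^2$. For the other three, $D_{-2}$ has odd degree in $y$. Thus $h=4+7+6+3=20$ and $v=2$.
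\end{example}

The last two columns of Table~\ref{tab:count} follow from \eqref{eq:star} and Lemma~\ref{lem:rest}. In every row they equal $\rk\Pic(X)$ and $h^{1,2}(X)$, as listed in \cite{IP}; the threefold \textnumero4.13 is a blow up of $(\mathbb P^1)^3$ in a rational curve. This completes the proof of Main Theorem.

\end{document}
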